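\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\VaR}{\mathrm{CVaR}}
\newcommand{\ES}{\mathrm{CES}}
\newcommand{\hVaR}{\widehat{\mathrm{CVaR}}}
\newcommand{\hES}{\widehat{\mathrm{CES}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\convd}{\stackrel{d}{\rightarrow}}
\begin{document}

\begin{center}
{\large\sc Nonparametric estimation of multi-period conditional value-at-risk and expected shortfall for all positions simultaneously}\\[.1in]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We estimate the law of the whole future path of a return series that follows a nonparametric location-scale model with heavy-tailed innovations. One fitted model gives the probabilities of all path events with vanishing relative error, over horizons that grow as a power of the sample size and down to probabilities far smaller than its reciprocal. A lower bound shows that the joint dependence of the error on sample size, horizon and probability is minimax optimal when tail extrapolation is the slower stage of estimation. The largest error over all events has a pivotal limit law. This yields asymptotically exact confidence bands for conditional value-at-risk, and valid bands for conditional expected shortfall, that hold for all positions at once, including those chosen after seeing the data. For cumulative returns we obtain explicit normal limits. Any tail index, smoothness and number of covariates are allowed.\\[.1in]
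\textbf{Keywords and phrases.} conditional value-at-risk, conditional expected shortfall, multi-period forecasts, rare events, minimax rates, simultaneous inference.\\[.1in]
\textbf{JEL classifications.} C14, C22, C53, G17.\\[.1in]
\textbf{AMS-MS classifications.} Primary: 62G32, 62G07, 62G15, 62C20.

\section{Introduction}

Conditional value-at-risk (CVaR) and conditional expected shortfall (CES) are needed for losses that build up over many days, and for options and trading rules whose losses depend on a path of returns. Let $Y_1,\dots,Y_n$ be observed negative log returns, let $Y_1^*,\dots,Y_H^*$ be the next $H$ of them, and let $P$ be the law of this path given present information. A \emph{position} is described by its loss $L$, an arbitrary measurable function of the path. For a tail probability $p$,
\[
\VaR_p(L)=\inf\{y:P(L>y)\le p\},\qquad \ES_p(L)=\frac1p\int_0^p\VaR_u(L)\,du .
\]

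We estimate these quantities in the model
\begin{equation}\label{model}
Y_t=V_t\{m(\X_t)+\sigma(\X_t)\varepsilon_t\}.
\end{equation}
The covariate $\X_t\in[0,1]^d$ and the factor $V_t>0$ are observed, and are measurable with respect to the past $\mathcal F_{t-1}$. The innovation $\varepsilon_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$, with distribution function $F$ and density $f$. The functions $m$, $\sigma$ and $f$ are unknown. With $V_t=1$ this is the location-scale model studied by Martins-Filho, Yao and Torero (2018), henceforth MYT. The factor $V_t$ lets volatility grow without bound after large returns, as in ARCH models.

MYT treat the position $L=Y_1^*$. They fit a generalized Pareto tail to nonparametric residuals and prove asymptotic normality at levels inside the sample, given more than four moments and at least $2d$ derivatives of $m$ and $\sigma$. One-period results beyond the sample are in Chan et al.\ (2007) and Hoga (2019) for GARCH models, Girard et al.\ (2021) for general heteroscedastic regressions, and Chaouch and Bouchentouf (2026) for functional covariates. They all use the fact that a one-period conditional quantile is an affine function of an innovation quantile. This fails for $H\ge2$. A large loss may then come from one shock, from many moderate ones, or from shocks that amplify each other through the volatility.

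For several periods, McNeil and Frey (2000) proposed simulating the fitted model. Other work uses scaling rules (Cotter, 2011), tail asymptotics for a known model (Brummelhuis and Gu\'egan, 2005), or multi-step ARMA residuals (Carl et al., 2025). Huang et al.\ (2024) show that probabilities for heavy-tailed sums are very sensitive to the unobserved tail of the summands, and study Pareto corrections numerically. For independent vectors of fixed dimension, Drees and de Haan (2015) and de Valk (2016) estimate the probabilities of regular extreme sets, and Gupta and Deo (2026) analyze a spliced density whose components are known. We know of no rate of convergence or limit law for the simulation method at extreme levels in model \eqref{model}.

We construct a fitted path law $\hat P$ and obtain three results about it.

a) Uniformly over all events with $P(A)\ge p$, the error $|\log(\hat P(A)/P(A))|$ is at most of order
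\begin{equation}\label{headline}
\Big(\frac{\log n}{n}\Big)^{\frac{s}{2s+d}}\sqrt{H\log(1/p)}\;+\;n^{-\frac{\beta}{2\beta+1}}\log(1/p),
\end{equation}
and for $p\le1/n$ no estimator does better. Here $s$ is the smoothness of $m$ and $\sigma$, and $\beta$ is the second order parameter of the tails. We have displayed the case of a regular design, a smooth $f$ and $\beta<s/d$; Theorems \ref{upper} and \ref{lower} are more general.

b) If $N$ residuals are used in each tail, the supremum of $\sqrt N\,|\log\hat P(A)/\log P(A)-1|$ over all events with $P(A)\le1/2$ converges to the larger of two independent absolute standard normal variables. Estimation risk for all positions is therefore covered by replacing $p$ with $p^{1\pm z/\sqrt N}$, where $z$ depends only on the confidence level.

c) The estimated CVaR and CES of the cumulative return are asymptotically normal. With ARCH-type feedback, their asymptotic relative error can \emph{decrease} geometrically with the horizon.

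We pass from densities to rare events by the R\'enyi divergence bound of Atar et al.\ (2015). Its first order form appears in Dupuis et al.\ (2020). Those papers take the divergence as given. The statistical task is to estimate $f$ so that divergences of order up to about $\sqrt N$ are governed by the ordinary nonparametric rate, although the tails are estimated much more slowly.

Section 2 gives the restrictions on $F$ and the estimators. Section 3 gives the remaining assumptions and the theorems, and Section 4 concludes. All proofs are in the Appendix.

\section{Estimation of the path law, CVaR and CES}

Fix an odd $C^\infty$ function $\lambda$ with $\lambda'>0$ and $\lambda(z)=\log z$ for $z\ge e$. Let $g$ be the density of $U_t=\lambda(\varepsilon_t)$, so that $f=(g\circ\lambda)\lambda'$. We write $\|\cdot\|_{\nu,I}$ for the H\"older norm on $I$. It bounds the derivatives of orders $0,\dots,\lceil\nu\rceil-1$ and the H\"older seminorm, with exponent $\nu-\lceil\nu\rceil+1$, of those of highest order. Fix $\nu\ge1$, $\beta>0$, $0<\underline\alpha<\bar\alpha$ and $C_0$.

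\medskip
\noindent\textbf{Assumption FR1}: $F(-1)=1/4$, $F(1)=3/4$ and $\|\log g\|_{\nu,[-2,2]}\le C_0$.

\medskip
\noindent\textbf{Assumption FR2}: For some $\alpha_\pm\in[\underline\alpha,\bar\alpha]$ and $|c_\pm|\le C_0$, and all $w\ge0$,
\[
\log g(\pm w)=c_\pm-\alpha_\pm w+r_\pm(w),\qquad \|r_\pm\|_{\nu,[w,w+2]}\le C_0e^{-\beta\alpha_\pm w}.
\]

\noindent\textbf{Remarks on FR1 and FR2}: 1. The quartiles identify $m$ and $\sigma$, so no moment is needed. A rescaled Student-t law with any $v>0$ degrees of freedom qualifies, with $\alpha_\pm=v$ and $\beta=2/v$.

2. FR2 is a smooth version of the class of Hall and Welsh (1984). In the notation of MYT, $k_0=-1/\alpha_+$ and $\rho=-\beta\alpha_+$. It is stronger than their second order condition, because arbitrary events involve the density and both tails.

\medskip
The first stage estimates the conditional quartiles $Q_\pm=m\pm\sigma$ of $Y_t/V_t$ by piecewise polynomials, in the spirit of Chaudhuri (1991). Divide $[0,1]^d$ into \emph{blocks} of side $h$, and each block into $J^d$ equal \emph{cells}. By Markov's inequality for polynomials, we can fix $J=J(s,d)$ so that the oscillation on a cell of any polynomial of degree less than $s$ is at most half its supremum norm on the block. For a cell $\mathcal C$ and a polynomial $\pi$, let $\Delta^+_{\mathcal C}(\pi)$ and $\Delta^-_{\mathcal C}(\pi)$ be the upper and lower empirical quartiles of
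\[
\{Y_t/V_t-\pi(\X_t):\ t\le n/2,\ \X_t\in\mathcal C\}.
\]
On each block, $\hat Q_\pm$ is a polynomial of degree less than $s$ that minimizes the maximum of $|\Delta^\pm_{\mathcal C}(\pi)|$ over the cells of the block, to within $1/n$. Put $\hat m=(\hat Q_++\hat Q_-)/2$ and $\hat\sigma=(\hat Q_+-\hat Q_-)/2$.

The second stage uses the transformed residuals $\hat U_t=\lambda(\{Y_t/V_t-\hat m(\X_t)\}/\hat\sigma(\X_t))$, $t\le n$. Let $u_\pm$ be the $(N+1)$th largest of the $\pm\hat U_t$, and define the Hill (1975) estimators by
\[
\frac1{\hat\alpha_\pm}=\frac1N\sum_{t=1}^n(\pm\hat U_t-u_\pm)_+ .
\]
For $\pm w\ge0$, with a kernel $K$ and $n_2=\lceil n/2\rceil$, put $b(w)=b_0^{\,1-|w|/u_\pm}$ and
\begin{equation}\label{gtilde}
\tilde g(w)=\begin{cases}\displaystyle\frac1{n_2b(w)}\sum_{t>n/2}K\Big(\frac{\hat U_t-w}{b(w)}\Big)e^{\pm\hat\alpha_\pm(\hat U_t-w)},&|w|\le u_\pm,\\[3ex]
\dfrac Nn\,\hat\alpha_\pm e^{-\hat\alpha_\pm(|w|-u_\pm)},&|w|>u_\pm.\end{cases}
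\end{equation}
Let $\hat g$ be the positive part of $\tilde g$, normalized to integrate to one, and let $\hat f=(\hat g\circ\lambda)\lambda'$. Where a step is undefined, any convention will do. Joining a kernel estimator to Pareto tails is familiar (MacDonald et al., 2011), and the exponential factor is the parametric start of Hjort and Glad (1995). The important choice is the bandwidth, which grows geometrically from $b_0$ at the center to $1$ at the thresholds.

To forecast, one must say how the covariates will move. A \emph{scenario} of horizon $H$ gives $(V_j^*,\X_j^*)$, $j\le H$, as measurable functions of $Y_1^*,\dots,Y_{j-1}^*$ and of an auxiliary random element $\omega$. The law of $\omega$ is specified, and $\omega$ is independent of the future innovations. When the covariates are lagged returns, the natural scenario continues the recursion from today's state. Exogenous covariates may follow a stress path or any specified dynamics.

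Given a scenario, $P$ is the law of $(\omega,Y_1^*,\dots,Y_H^*)$ under \eqref{model}, and $\hat P$ is its law when $(\hat m,\hat\sigma,\hat f)$ replaces $(m,\sigma,f)$. The expectations are $E$ and $\hat E$. The estimators $\hVaR_p(L)$ and $\hES_p(L)$ are the risk measures of $L$ under $\hat P$, which we take to be computed exactly.

\section{Asymptotic characterization of the estimators}

\subsection{Assumptions and uniform relative accuracy}

We write $\Pr$ for probability over the sample, and $c,C$ for positive constants that may change from line to line. Statements about uncountable suprema are in outer probability.

\medskip
\noindent\textbf{Assumption A1}: For some $s>0$, the H\"older norms of order $s$ of $m$ and $\sigma$ on $[0,1]^d$ are at most $C_0$, and $\sigma\ge1/C_0$.

\medskip
\noindent\textbf{Assumption A2}: There are $D\ge d$ and $c_0>0$ such that one of the following holds for all $t$ and all cubes $\mathcal C\subset[0,1]^d$, where $r$ is the side of $\mathcal C$: 1) $\Pr(\X_{t+j_0}\in\mathcal C\mid\mathcal F_{t-1})\ge c_0r^D$ for a fixed $j_0$; 2) $\Pr(\X_t\in\mathcal C)\ge c_0r^D$, and the $j$th strong mixing coefficient of $\{\X_t\}$ is at most $e^{-c_0j}/c_0$.

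\medskip
Unbounded covariates are first mapped into the cube, so A1 restricts location and scale at infinity. Some such restriction is needed, since rare paths visit states that the sample does not.

\medskip
\noindent\textbf{Example 1} (bounded volatility). Let $V_t=1$ and $\X_t=(\Psi(Y_{t-1}),\dots,\Psi(Y_{t-d}))$, where $\Psi$ is a distribution function with a continuous density $0<\Psi'(y)\le C(1+|y|)^{-1-\bar\alpha}$. The conditional density of $\Psi(Y_t)$ is bounded below, so A2 1) holds with $D=j_0=d$.

\medskip
\noindent\textbf{Example 2} (volatility feedback). Let $V_t=1+\max_{i\le d}|Y_{t-i}|$ and $X_{t,i}=(1+Y_{t-i}/V_t)/2$. An AR($d$)-ARCH($d$) model with positive ARCH coefficients satisfies A1 with $s=1$. The conditional density of $Y_t$ at $y$ is at least $c(V_t+|y|)^{-1-\bar\alpha}$. The preimage of a cube of side $r$ contains a set of lags of volume $cr^d$ and norm at most $C/r$. Hence A2 2) holds with $D=d(2+\bar\alpha)$ when the process is stationary and geometrically mixing.

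\medskip
\noindent\textbf{Assumption A3}: 1) $K$ is Lipschitz and supported on $[-1,1]$, with $\int K=1$ and $\int x^jK(x)dx=0$ for $1\le j<\nu$; 2) $1/h=\lceil(n/\log n)^{1/(2s+D)}\rceil$ and $b_0=(\log n/n)^{1/(2\nu+1)}$; 3) with $\delta_n=\max(h^s,b_0^\nu)$ and some $\epsilon_0>0$,
\[
n^{\epsilon_0}\le N\le\min\{n^{2\beta/(2\beta+1)},\ \delta_n^{-2}\}.
\]

Fix $q>1$ and let $q'=q/(q-1)$. A \emph{payoff} is a function $W\ge0$ of the future path with $0<EW^q<\infty$. We measure its rarity by
\[
\ell(W)=1+q'\log\frac{(EW^q)^{1/q}}{EW},\qquad\text{so that}\qquad\ell(1_A)=1+\log\frac1{P(A)} .
\]

\begin{thm}\label{upper}
Assume FR1, FR2 and A1--A3, and let $\tau\in(0,1)$. For large $n$, with probability at least $1-\tau$,
\[
\Big|\log\frac{\hat EW}{EW}\Big|\le C\Big\{\delta_n\sqrt{H\ell(W)}+\frac{\ell(W)}{\sqrt N}\Big\}
\]
simultaneously for all $H\le\delta_n^{-2}$, all scenarios and all payoffs $W$. The constant $C$ and the required sample size depend only on $q,\tau,\lambda,K$ and the constants in the assumptions.
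\end{thm}

The horizon multiplies only the first term. The extrapolation error $N^{-1/2}$ does not accumulate over time, however many shocks an event involves.

\begin{cor}\label{risk}
Let $p\le1/2$, $\ell=\log(1/p)$ and $r_n=\delta_n\sqrt{H\ell}+\ell/\sqrt N$. On the event of Theorem \ref{upper}, if $r_n$ is below a small constant, then in every scenario:

a) $\VaR_{p\exp(Cr_n)}(L)\le\hVaR_p(L)\le\VaR_{p\exp(-Cr_n)}(L)$ for every position $L$.

b) For fixed $M>0$, $|\log(\hES_p(L)/\ES_p(L))|\le C_Mr_n$ for every payoff $L$ with $(EL^q)^{1/q}\le p^{-M}\ES_p(L)$.
\end{cor}

Thus an optimizer cannot exploit the estimation error. A minimizer of $\hES_p$ over any family of trading strategies covered by b) has true CES within a factor $e^{2C_Mr_n}$ of the best in the family.

\subsection{Minimax optimality}

An estimator $\tilde P$ is now any rule that uses the sample to assign a number to each scenario and event. Let $\mathcal R_{H,p}(\tilde P)$ be the supremum of $|\log(\tilde P(A)/P(A))|$ over all scenarios of horizon $H$ and all events with $P(A)\ge p$.

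\begin{thm}\label{lower}
Let the sample follow Example 1 from fixed initial values. Let $\Theta$ be the set of $(m,\sigma,f)$ satisfying FR1, FR2 and A1, with $C_0$ sufficiently large. There is $c>0$ such that the following holds for large $n$, all $p\le1/n$ and all $H\le(n/\log n)^{2s/(2s+d)}$, with $\ell=\log(1/p)$.

a) For every estimator $\tilde P$,
\[
\sup_\Theta\Pr\Big(\mathcal R_{H,p}(\tilde P)\ge c\Big\{\Big(\frac{\log n}n\Big)^{\frac s{2s+d}}\min(H,\sqrt{H\ell})+n^{-\frac\beta{2\beta+1}}\ell\Big\}\Big)\ge\frac14 .
\]

b) Restrict $\mathcal R_{H,p}$ to the single scenario that continues the autoregression from a given state. Then a) holds with the first term omitted. If $H\ge\ell/c$, it holds with the first term replaced by $n^{-s/(2s+d)}\sqrt{H\ell}$.
\end{thm}

Suppose $\nu\ge s/d$ and take the largest $N$ that A3 allows. If $\beta<s/d$, Theorems \ref{upper} and \ref{lower} show that \eqref{headline} is the exact minimax rate, attained by one estimator for all these $H$ and $p$. For $p\le1/n$, uniformly vanishing relative error is then possible \emph{if and only if}
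\[
\log(1/p)=o\big(n^{\beta/(2\beta+1)}\big)\qquad\text{and}\qquad H\log(1/p)=o\big((n/\log n)^{2s/(2s+d)}\big).
\]
Student-t innovations under the conditions of MYT fall in this case, since $\beta<1/2$ and $s/d\ge2$. If $\beta\ge s/d$, the bounds match for $H\ge\ell$ and differ by at most a factor of order $\ell/H$ otherwise. Part b) shows that allowing all scenarios costs at most a logarithmic factor when $\beta<s/d$.

\subsection{Limit distributions and simultaneous confidence bands}

Define $v_\pm$ by $e^{c_\pm-\alpha_\pm v_\pm}/\alpha_\pm=N/n$, and let $U_j^*$ be the transformed future innovations under $P$. Put
\[
G_\pm(w)=\alpha_\pm(\pm w-v_\pm)_+,\qquad
\Gamma_\pm(W)=\frac{E\big[W\sum_{j\le H}G_\pm(U_j^*)\big]}{EW},\qquad
\hat Z_\pm=\sqrt N\Big(1-\frac{\hat\alpha_\pm}{\alpha_\pm}\Big).
\]
The vector $\Gamma=(\Gamma_+,\Gamma_-)^\top$ measures the exposure of a payoff to the two extrapolated tails. Write $\hat Z=(\hat Z_+,\hat Z_-)^\top$, and let $Z_+,Z_-$ be independent standard normal variables.

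\begin{thm}\label{limit}
Assume FR1, FR2, A1--A3, $N=o(n^{2\beta/(2\beta+1)})$ and $H_nN\delta_n^2\to0$. Then $\hat Z\convd(Z_+,Z_-)^\top$. In a) and b), the suprema also run over all scenarios of horizon $H\le H_n$.

a) If $\ell_n=o(\sqrt N)$, then
\[
\sup_{\ell(W)\le\ell_n}\frac1{\ell(W)}\Big|\sqrt N\log\frac{\hat EW}{EW}-\Gamma(W)^\top\hat Z\Big|=o_p(1).
\]

b) With no lower limit on the probability of the event,
\[
\sqrt N\sup_{0<P(A)\le1/2}\Big|\frac{\log\hat P(A)}{\log P(A)}-1\Big|=\max_\pm|\hat Z_\pm|+o_p(1)\convd\max_\pm|Z_\pm| .
\]

c) If $p\le1/n$ and $\log(1/p)=o(\sqrt N)$, then
\[
\frac{\sqrt N}{\log(H_nN/(np))}\,\mathcal R_{H_n,p}(\hat P)\convd\max_\pm|Z_\pm| .
\]
\end{thm}

One-period exceedance events already attain the limit in b). By this measure, covering all path events costs nothing beyond covering a long and a short one-day position, even in the constant.

\begin{cor}\label{band}
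Under the conditions of Theorem \ref{limit}, let $(2\Phi(z)-1)^2=1-\tau$, where $\Phi$ is the standard normal distribution function. The probability that
\[
\hVaR_{p^{1-z/\sqrt N}}(L)\le\VaR_p(L)\le\hVaR_{p^{1+z/\sqrt N}}(L)
\]
for all $H\le H_n$, all scenarios, all positions $L$ and all $p\in(0,1/2)$ tends to $1-\tau$.
\end{cor}

Averaging these inequalities over levels in $(0,p)$ gives simultaneous bounds for $\ES_p(L)$, with no moment condition.

We turn to the cumulative return $S=Y_1^*+\dots+Y_H^*$. For Example 2 with $d=1$, put
\[
\chi=\frac{1+(H-1)\varpi}H,\qquad
\varpi=\begin{cases}1,&\alpha_+<\alpha_-,\\[.5ex]
\dfrac{e^{c_+}\sigma(1)^{\alpha_+}}{e^{c_+}\sigma(1)^{\alpha_+}+e^{c_-}\sigma(0)^{\alpha_+}},&\alpha_+=\alpha_-.\end{cases}
\]

\begin{thm}\label{sum}
Assume the conditions of Theorem \ref{limit}, with $H$ and $(m,\sigma,f)$ fixed. Let the scenario continue, from a fixed state, either Example 1, or Example 2 with $d=1$ and $\alpha_+\le\alpha_-$. Let $p\to0$ with $\ell=\log(1/p)=o(\sqrt N)$ and $\log(N/(np))/\ell\to\varrho\in(0,1]$. Then
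\[
\frac{\alpha_+\sqrt N}{\ell}\Big(\frac{\hVaR_p(S)}{\VaR_p(S)}-1\Big)\convd\mathcal N(0,\Sigma),\qquad
\Sigma=\begin{cases}\varrho^2&\text{in Example 1},\\ \varrho^{2H}\{\chi^2+(1-\chi)^2\}&\text{in Example 2}.\end{cases}
\]
If $\alpha_+>1$, the same holds with CES in place of CVaR.
\end{thm}

\noindent\textbf{Remark}: With feedback, an extreme cumulative loss is a product of $H$ shocks. Each is closer to the range of the data than the single shock behind a one-day loss of the same probability. This explains the factor $\varrho^{2H}$.

\section{Summary and conclusion}

The two-stage extreme value method can deliver much more than one conditional quantile. A single fitted model estimates the probabilities of all rare path events at the minimax rate, and a simple change of level accounts for estimation risk in all positions.

Several questions remain. The tuning parameters depend on $s$, $D$, $\nu$ and $\beta$, and we have not studied their choice from data or finite sample performance. The exact rate is open when $\beta\ge s/d$ and $H<\log(1/p)$, and when $D>d$ or $\nu<s/d$. Volatility recursions with an unobserved state, such as GARCH with unknown coefficients, are outside model \eqref{model}.

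\section*{Appendix - Proofs}

Write $\delta=\delta_n$. By A3, $\log N$, $\log(n/N)$, $\log(1/b_0)$ and $v_\pm$ are all of exact order $\log n$, and $\delta+(N/n)^\beta\le2N^{-1/2}$. By FR1 and FR2, $\log g$ is Lipschitz and $g(w)\asymp e^{-\alpha_\pm|w|}$ for $\pm w\ge0$. Both $\lambda'(z)$ and $|(\log f)'(z)|$ are at most $C/(1+|z|)$ almost everywhere. Hence, if $|a_0|+|a_1-1|\le1/2$, then for all $z$
\begin{equation}\label{affine}
|\lambda(a_0+a_1z)-\lambda(z)|+\Big|\log\frac{a_1f(a_0+a_1z)}{f(z)}\Big|\le C(|a_0|+|a_1-1|).
\end{equation}
The four lemmas assume FR1, FR2 and A1--A3, and their bounds are uniform over the models that satisfy these assumptions.

\begin{lem}\label{first}
With probability tending to one, $\|\hat m-m\|_\infty+\|\hat\sigma-\sigma\|_\infty\le Ch^s$.
\end{lem}

\begin{proof}
We first count visits. Split the times $t\le n/2$ into residue classes modulo $j=\lceil n^{s/(2s+D)}\rceil$, and let $n'$ be the number of visits to a given cell in a given class. Use successive conditioning under A2 1), or the mixing covariance inequality under A2 2). For $0<\theta\le1$, the mean of $e^{-\theta n'}$ is then at most $e^{-\theta\mu}+n^{-8}$, where $\mu=cnh^D/j$ grows as a power of $n$. Taking $\theta=8\log n/\mu$ gives $\Pr(n'\le\mu/2)\le2n^{-4}$. There are $O(n^2)$ pairs of a cell and a class. So with probability tending to one, every cell is visited at least $cnh^D$ times.

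Consider $Q_+$; the argument for $Q_-$ is the same. Let $\epsilon=C_1h^s$. Since $f$ is bounded below on $[-2,2]$, we have $F(1+\epsilon)\ge3/4+c\epsilon$ and $F(1-\epsilon)\le3/4-c\epsilon$. Visits are predictable, so the Azuma--Hoeffding inequality applies to the first $k$ visits to a cell. The probability that these visits occur and that the upper quartile of their innovations lies outside $[1-\epsilon,1+\epsilon]$ is at most $2e^{-ck\epsilon^2}$. As $nh^{D+2s}\asymp\log n$, for large $C_1$ the sum over cells and $cnh^D\le k\le n$ tends to zero.

Now $Y_t/V_t-Q_+(\X_t)=\sigma(\X_t)(\varepsilon_t-1)$. So the Taylor polynomial $\pi_0$ of $Q_+$ on a block has $|\Delta^+_{\mathcal C}(\pi_0)|\le Ch^s$ on all its cells. By minimization the same holds for $\hat Q_+$. Quartiles are monotone and shift equivariant, so each closed cell contains a point where
\[
|\hat Q_+-\pi_0|\le|\Delta^+_{\mathcal C}(\hat Q_+)|+|\Delta^+_{\mathcal C}(\pi_0)|\le Ch^s .
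\]
By the choice of $J$, the supremum norm on the block satisfies $\|\hat Q_+-\pi_0\|\le Ch^s+\|\hat Q_+-\pi_0\|/2$. The lemma follows.
\end{proof}

The event in Lemma \ref{first} depends only on the first half of the sample. On it, \eqref{affine} gives $\max_t|\hat U_t-U_t|\le C\delta$.

\begin{lem}\label{hill}
$u_\pm=v_\pm+O_p(N^{-1/2})$ and $\hat Z=O_p(1)$. Under the conditions of Theorem \ref{limit}, $\hat Z\convd(Z_+,Z_-)^\top$.
\end{lem}

\begin{proof}
Let $R(w)=-\log\int_w^\infty g$. By FR2, for $w\ge0$,
\begin{equation}\label{hazard}
R(w)=\log(n/N)+\alpha_+(w-v_+)+O(e^{-\beta\alpha_+w}).
\end{equation}
The $R(U_t)$ are independent standard exponentials. Their $(N+1)$th largest is $\log(n/N)+O_p(N^{-1/2})$. The $N$ excesses over it form a standard exponential sample, whose mean we write as $1+Z_{n,+}/\sqrt N$. As in Girard et al.\ (2021), we compare order statistics: those of the $\hat U_t$ and the $U_t$ differ by at most $C\delta$. This gives the claim on $u_+$, and
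\[
\alpha_+/\hat\alpha_+=1+Z_{n,+}/\sqrt N+O_p\big(\delta+(N/n)^\beta\big).
\]
The left tail is the same. Conditioning on the two threshold order statistics shows that $Z_{n,+}$ and $Z_{n,-}$ are independent. Under the conditions of Theorem \ref{limit} the remainder is $o_p(N^{-1/2})$, and the central limit theorem applies.
\end{proof}

Put $\zeta=(\log n/N)^{1/2}$ and $\vartheta(w)=\min(|w|/v_\pm,1)$ for $\pm w\ge0$. Define
\[
\mathsf e(w)=\delta+b_0^{\nu(1-\vartheta(w))}\zeta^{\vartheta(w)},\qquad
T(w)=N^{-1/2}\{\hat Z_+G_+(w)+\hat Z_-G_-(w)\}.
\]
Then $\sup_w\mathsf e(w)\to0$, and $\log\mathsf e$ has a bounded Lipschitz constant. For $-v_-\le w\le v_+$ we have $g\asymp(N/n)^\vartheta$. Since $\log n/n=b_0^{2\nu+1}$, on this interval
\[
g\,\mathsf e^2\le C\delta^2\{(N/n)^\vartheta+b_0^\vartheta\}\le C\delta^2n^{-c\vartheta},\qquad
\sqrt N\,\mathsf e\le1+(\log n)^{\vartheta/2}\le2+\vartheta\sqrt{\log n}.
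\]
Changing variables from $w$ to $\vartheta$ shows that, for every fixed $M$,
\begin{equation}\label{bulk}
\int_{-v_-}^{v_+}g\,\mathsf e^2\exp(M\sqrt N\,\mathsf e)\,dw\le C_M\delta^2\log n\int_0^1n^{-c\vartheta}e^{M\vartheta\sqrt{\log n}}\,d\vartheta\le C_M\delta^2 .
\end{equation}

Let $\xi_j$ be the logarithm of the ratio of the fitted to the true conditional density at $Y_j^*$.

\begin{lem}\label{onestep}
For each $\tau>0$ there is $C$ such that, for large $n$, on an event $\Omega_n$ of probability at least $1-\tau$, we have $\max_\pm|\hat Z_\pm|\le C$ and
\[
|\xi_j-T(U_j^*)|\le C\,\mathsf e(U_j^*)
\]
for all scenarios, all paths and all $j$.
\end{lem}

\begin{proof}
Work where Lemma \ref{first} holds and $|\hat Z_\pm|+\sqrt N|u_\pm-v_\pm|\le C$. We first show that
\begin{equation}\label{density}
|\log(\hat g(w)/g(w))-T(w)|\le C\,\mathsf e(w)\qquad\text{for all }w.
\end{equation}

\emph{Stochastic error.} For $|w|\le C\log n$, $b\in[b_0,1]$ and $|a|\le2\bar\alpha$, let
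\[
I_n(w,b,a)=\frac1{n_2b}\sum_{t>n/2}K\Big(\frac{\hat U_t-w}b\Big)e^{a(\hat U_t-w)},\qquad
I(w,b,a)=\int K(x)e^{abx}g(w+bx)\,dx .
\]
Condition on a first half of the sample for which Lemma \ref{first} holds. By \eqref{affine}, for $t>n/2$ the density of $\hat U_t$ given $\mathcal F_{t-1}$ is $g\,(1+O(\delta))$. So each summand, divided by $b$, is at most $C/b$ in absolute value, with conditional mean $I+O(\delta g(w))$ and conditional variance at most $Cg(w)/b$. Apply Freedman's (1975) martingale version of Bernstein's inequality on a grid of mesh $n^{-3}$. With probability tending to one,
\[
|I_n-I|\le C\Big\{\delta g(w)+\Big(\frac{g(w)\log n}{nb}\Big)^{1/2}+\frac{\log n}{nb}\Big\}
\]
on the grid. Both $I_n$ and $I$ have Lipschitz constants $O(b_0^{-2})$, so the bound holds for all $(w,b,a)$. We may thus insert the random values $b=b(w)$ and $a=\pm\hat\alpha_\pm$. For $-u_-\le w\le u_+$ we have $b(w)\asymp b_0^{1-\vartheta}$ and $g(w)\asymp(N/n)^\vartheta$, so
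\[
\frac{\log n}{nb(w)g(w)}\asymp b_0^{2\nu(1-\vartheta)}\zeta^{2\vartheta}.
\]
Hence $|I_n-I|\le Cg(w)\mathsf e(w)$.

\emph{Bias.} For $1\le w\le u_+$ we have $I/g(w)-1=\int K(x)\varphi(bx)\,dx$, where
\[
\varphi(x)=\exp\{(\hat\alpha_+-\alpha_+)x+r_+(w+x)-r_+(w)\}-1 .
\]
By FR2, $\|\varphi\|_{\nu,[-1,1]}\le C\{N^{-1/2}+(N/n)^{\beta\vartheta}\}\le CN^{-\vartheta/2}$. Since $\varphi(0)=0$, Taylor's theorem and A3 1) bound the relative bias by $CN^{-\vartheta/2}b^\nu\le C\mathsf e(w)$. The range $-u_-\le w\le-1$ is the same. For $|w|\le1$, FR1 gives a relative bias of at most $Cb^\nu\le C\delta$. Thus $\tilde g/g=1+O(\mathsf e)$ on $[-u_-,u_+]$. There $T$ vanishes unless $\vartheta=1$, and then $|T|\le C/N\le C\mathsf e$.

\emph{Tails and normalization.} For $w>u_+$, FR2 gives $\log g(w)=\log(N\alpha_+/n)-\alpha_+(w-v_+)+O(N^{-1/2})$. By \eqref{gtilde}, $\log(\tilde g/g)=T+O(N^{-1/2})=T+O(\mathsf e)$. The left tail is the same. By \eqref{hazard}, the masses of $\tilde g$ and $g$ in each tail differ by $O(\sqrt N/n)=O(\delta)$. Between the thresholds they differ by at most $C\int_{-u_-}^{u_+}g\,\mathsf e\le C\delta$, by \eqref{bulk} and the Cauchy--Schwarz inequality; the parts between $v_\pm$ and $u_\pm$ contribute $O(\sqrt N/n)$. So $\int\tilde g=1+O(\delta)$, which proves \eqref{density}.

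Finally, if $\varepsilon$ is the true innovation at time $j$, the fitted one is $\hat\varepsilon=a_0+a_1\varepsilon$, where $a_0=(m-\hat m)/\hat\sigma$ and $a_1=\sigma/\hat\sigma$ are evaluated at $\X_j^*$. Therefore
\[
\xi_j=\log\frac{\hat g}g(\lambda(\hat\varepsilon))+\log\frac{a_1f(a_0+a_1\varepsilon)}{f(\varepsilon)} .
\]
By \eqref{affine}, the last term and $\lambda(\hat\varepsilon)-U_j^*$ are $O(\delta)$. As $T$ and $\log\mathsf e$ have bounded Lipschitz constants, \eqref{density} gives the result.
\end{proof}

Put $\Lambda=\sum_{j\le H}\xi_j=\log(d\hat P/dP)$ and $\Lambda'=\Lambda-\sum_{j\le H}T(U_j^*)$. For $M>1$ define
\[
\kappa=\max_\pm|\hat Z_\pm|/\sqrt N,\qquad\theta_M=\min\{M\sqrt N,\ (1-1/M)/\kappa\}.
\]
On $\Omega_n$ we have $\theta_M\asymp\sqrt N$.

\begin{lem}\label{mgf}
For fixed $M>1$ and large $n$, on $\Omega_n$, in every scenario:

a) $\log Ee^{\theta\Lambda}\le C_MH\theta^2\delta^2$ for $1\le|\theta|\le\theta_M$.

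b) $\log Ee^{\theta\Lambda'}\le C_MHN\delta^2$ for $|\theta|\le M\sqrt N$.
\end{lem}

\begin{proof}
Let $E_j$ denote expectation given $\omega$ and $Y_1^*,\dots,Y_{j-1}^*$. Under it, $U_j^*$ has density $g$. We claim that
\begin{equation}\label{second}
E_j\big[\xi_j^2e^{|\theta\xi_j|}\big]\le C_M\delta^2\qquad\text{for }|\theta|\le\theta_M .
\end{equation}
On $[-v_-,v_+]$ we have $T=0$, and \eqref{bulk} applies. In either tail put $x=G_\pm(w)$. Then $|\xi_j|\le C\zeta+\kappa x$ and $g(w)dw\le C(N/n)e^{-x}dx$. So the tails contribute at most
\[
C\frac Nn\zeta^2e^{CM\sqrt{\log n}}\int_0^\infty(1+x)^2e^{-x/M}dx=n^{-1+o(1)}\le\delta^2 .
\]
This proves \eqref{second}. For $|\theta|\ge1$, Taylor's theorem gives $e^{\theta x}\le1+\theta(e^x-1)+\theta^2x^2e^{|\theta x|}$. Since $E_je^{\xi_j}=1$, we obtain $E_je^{\theta\xi_j}\le1+C_M\theta^2\delta^2$. Iterating over $j$ proves a).

Let $\xi_j'=\xi_j-T(U_j^*)$. The same calculation without the term $\kappa x$ gives \eqref{second} for $\xi_j'$ and all $|\theta|\le M\sqrt N$. Also $|E_j\xi_j|=E_j(e^{\xi_j}-1-\xi_j)\le C\delta^2$, and $E_j|T(U_j^*)|\le C\sqrt N/n\le C\sqrt N\delta^2$. Hence
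\[
E_je^{\theta\xi_j'}\le1+|\theta|\,|E_j\xi_j'|+C_M\theta^2\delta^2\le1+C_MN\delta^2,
\]
which proves b).
\end{proof}

\begin{proof}[\textbf{Theorem 1.} Proof.]
Work on $\Omega_n$. Write $\ell=\ell(W)$, and let $E_W$ be expectation under $dP_W=W\,dP/EW$. Then $\hat EW/EW=E_We^\Lambda$. For any random variable $\Xi$, H\"older's inequality gives
\begin{equation}\label{holder}
E_We^{\Xi/q'}\le\big(e^{\ell-1}Ee^{\Xi}\big)^{1/q'} .
\end{equation}
For $\theta\ge q'$, Jensen's inequality gives
\[
\big(E_We^{-\theta\Lambda/q'}\big)^{-q'/\theta}\le E_We^\Lambda\le\big(E_We^{\theta\Lambda/q'}\big)^{q'/\theta}.
\]
With Lemma \ref{mgf} a), for $q'\le\theta\le\theta_M$,
\begin{equation}\label{renyi}
\Big|\log\frac{\hat EW}{EW}\Big|\le\frac{\ell-1}\theta+C_MH\theta\delta^2 .
\end{equation}
Take $M=2$ and $\theta=\min\{q'\delta^{-1}\sqrt{\ell/H},\ \theta_2\}$. This is at least $q'$ for large $n$, because $\ell\ge1$ and $H\delta^2\le1$. Substituting it proves the theorem.
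\end{proof}

\begin{proof}[\textbf{Corollary 1.} Proof.]
a) Since $P$ has no atoms, an event with $P(A)\le pe^{-Cr_n}$ lies in one of exactly that probability. Theorem \ref{upper} then gives $\hat P(A)\le p$, provided $C$ is large and $Cr_n\le1/2$. Passing to a subset shows likewise that $P(A)>pe^{Cr_n}$ implies $\hat P(A)>p$. Apply both facts to $A=\{L>y\}$.

b) By Rockafellar and Uryasev (2002), under any law
\begin{equation}\label{ru}
\ES_p(L)=\min_yEW_y,\qquad W_y=y+(L-y)_+/p,
\end{equation}
and the minimum is attained at $y=\VaR_p(L)$, which here is nonnegative. For $y\ge0$ we have $EW_y\ge\max\{y,\ES_p(L)\}$. Thus $(EW_y^q)^{1/q}\le(1+p^{-M-1})EW_y$ and $\ell(W_y)\le C_M\ell$. Apply Theorem \ref{upper} to each $W_y$ and minimize over $y\ge0$.
\end{proof}

\begin{proof}[\textbf{Theorem 2.} Proof.]
It suffices to prove each term of the bound separately. Call two models \emph{$r$-separated} if some scenario and event have probabilities at least $p$ under both, with a log ratio at least $r$ in absolute value. Among pairwise $r$-separated models, an estimator with $\mathcal R_{H,p}<r/2$ identifies the true one. We therefore construct families in which every test errs with probability at least $1/4$ under some member; see Tsybakov (2009, Chapter 2).

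Take $\sigma=1$. Let $g_0$ be a symmetric, positive, smooth density that meets the quartile condition and is proportional to $e^{-\bar\alpha|w|}$ for large $|w|$. Let $f_0$ be the corresponding innovation density. We take $C_0\ge2$ so large that $g_0$ satisfies FR1 and FR2 with $C_0/2$. Below, $c_1$ is a small constant.

\emph{The tail term.} We adapt the perturbation of Hall and Welsh (1984). Let $m=0$, $e^{-\bar\alpha v}=n^{-1/(2\beta+1)}$ and $\eta=c_1n^{-\beta/(2\beta+1)}$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
g_1(w)=g_0(w)\exp\{\eta\,\psi(w-v)(w-v-x_0)\}.
\]
The integral of $g_1$ exceeds one at $x_0=0$. For small $\eta$, it is below one at a fixed large $x_0$. So a bounded $x_0$ makes $g_1$ a density, with the same quartiles as $g_0$.

Its right tail index is $\bar\alpha-\eta$, and $c_+$ changes by $-\eta(v+x_0)=o(1)$. The remainder $r_+$ changes by $\eta\{\psi(w-v)-1\}(w-v-x_0)$. On $[w,w+2]$ this has H\"older norm zero if $w\ge v+1$, and at most $C\eta(2+v-w)\le Cc_1e^{-\beta\bar\alpha w}$ otherwise. Hence the model lies in $\Theta$. The Kullback--Leibler divergence between the two samples is at most $Cne^{-\bar\alpha v}\eta^2=Cc_1^2$, so their total variation distance is at most $1/2$.

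Choose $w_p$ so that $A=\{\lambda(Y_1^*)>w_p\}$ has probability $p$ under $g_0$. Then
\[
\bar\alpha(w_p-v)=\ell-\frac{\log n}{2\beta+1}+O(1)\ge c\ell .
\]
On $A$ we have $g_1/g_0\ge e^{c\eta\ell}$. The two models are thus $c\eta\ell$-separated, already in the autoregressive scenario.

\emph{A binomial bound.} Let $\ell\le H\le e^\ell$, $0<\epsilon\le1/2$ and $H\epsilon^2\le C$. Put $k=\lceil H/2+\sqrt{H\ell}/4\rceil$. If $B\sim\mathrm{Bin}(H,1/2)$, Stirling's bounds show that for large $n$ the event $\{B=k\}$ has probability at least
\[
(2H)^{-1/2}\exp\{-4(k-H/2)^2/H\}\ge ce^{-3\ell/4}\ge2p .
\]
Changing the success probability to $(1+\epsilon)/2$ raises the log probability by
\begin{equation}\label{binom}
\frac H2\log(1-\epsilon^2)+\Big(k-\frac H2\Big)\log\frac{1+\epsilon}{1-\epsilon}\ge\frac\epsilon2\sqrt{H\ell}-H\epsilon^2\ge\frac\epsilon4\sqrt{H\ell}.
\end{equation}

\emph{The first term in a).} Take $f=f_0$ and $h_1=(\log n/n)^{1/(2s+d)}$. Place $k_n\asymp h_1^{-d}$ disjoint cubes of side $h_1$ in $[1/4,3/4]^d$. Let $\phi_i$ be rescaled copies of one smooth bump with values in $[0,1]$, supported inside the $i$th cube and equal to one on its middle half. The functions $m_i=c_1h_1^s\phi_i$ satisfy A1.

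Since $\log f_0$ is Lipschitz, a small shift $a$ has divergence at most $Ca^2$. For $t>d$, the density of $\X_t$ is bounded on $[1/4,3/4]^d$. By the chain rule, the sample under $m_i$ has divergence at most $Cc_1^2h_1^{2s}(d+nh_1^d)\le Cc_1^2\log k_n$ from the sample under $m=0$. Fano's inequality gives the testing bound.

For $i\ne i'$, use the scenario with $V_j^*=1$ and $\X_j^*$ fixed at the center of the $i$th cube. The number $B$ of positive returns is binomial. Its success probability is $1/2$ under $m_{i'}$ and $(1+\epsilon)/2$ under $m_i$, with $\epsilon\asymp h_1^s$. If $H\ge\ell$, then \eqref{binom} gives the separation. If $H<\ell$, use $\{B=H\}$, which has probability at least $2^{-H}\ge p$ and log ratio $H\log(1+\epsilon)$.

\emph{The first term in b).} Now take $h_1=n^{-1/(2s+d)}$ and $m_\iota=c_1h_1^s\sum_i\iota_i\phi_i$. By the Varshamov--Gilbert bound, there are at least $2^{k_n/8}$ binary strings $\iota$, any two of which differ in at least $k_n/8$ places. The divergences are at most $Cc_1^2nh_1^{2s}\le Cc_1^2k_n$, so Fano's inequality applies again.

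Two of these functions differ by exactly $c_1h_1^s$ in absolute value on a set of volume at least $c$. Every $d$ steps, the autoregression visits this set with conditional probability at least $c$. So for a small $c_2>0$, under both models, it makes $H'=\lfloor c_2H\rfloor$ visits by time $H$ except with probability at most $e^{-c_2H}$. If $H/\ell$ exceeds a large constant, then $H'\ge\ell$ and $e^{-c_2H}\le p^3$.

Continue the path indefinitely. Among the first $H'$ visits, let $B$ count those at which $Y_j^*$ and $m_{\iota'}(\X_j^*)$ lie on the same side of $m_\iota(\X_j^*)$. Then $B$ is binomial under both models as above, and \eqref{binom} applies with $H'$. Intersect $\{B=k\}$ with the event that these visits occur by time $H$. This gives an event of horizon $H$, and changes both log probabilities by $O(p^2)=o(\epsilon)$.
\end{proof}

\begin{proof}[\textbf{Theorem 3.} Proof.]
Lemma \ref{hill} gives the limit of $\hat Z$. Since $\tau$ is arbitrary, we may work on $\Omega_n$.

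a) Write $\ell=\ell(W)$. Let $(\Xi,\theta)$ be either $(\Lambda,\theta_2)$ or $(\Lambda',M\sqrt N)$. As $H_nN\delta^2\to0$, Lemma \ref{mgf} gives $Ee^{\theta|\Xi|}\le3$ for large $n$. By \eqref{holder} and Markov's inequality,
\[
P_W(\theta|\Xi|>\ell+1+q'x)\le e^{-x},\qquad x\ge0 .
\]
For the first pair, this gives $E_W[\Lambda^2e^{|\Lambda|}]\le C\ell^2/N$ when $\ell\le\ell_n$. Hence $\log E_We^\Lambda=E_W\Lambda+O(\ell^2/N)$. For the second pair, it gives $E_W|\Lambda'|\le(2+q')\ell/(M\sqrt N)$. Since $\sqrt NE_W(\Lambda-\Lambda')=\Gamma(W)^\top\hat Z$, the supremum in a) is at most $C\ell_n/\sqrt N+(2+q')/M$. Let $n\to\infty$ and then $M\to\infty$.

b) Use \eqref{renyi} with $W=1_A$ and $\theta=\theta_M$, and divide by $\log(1/P(A))\ge\log2$. The left side of b) is at most
\[
\frac{\sqrt N}{\theta_M}+C_MH_nN\delta^2=\max\Big\{\frac1M,\ \frac{\max_\pm|\hat Z_\pm|}{1-1/M}\Big\}+o(1).
\]
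Conversely, take $A=\{\pm Y_1^*/V_1^*>y\}$ and let $y\to\infty$. Then $\log\hat P(A)/\log P(A)\to\hat\alpha_\pm/\alpha_\pm$. So the left side is at least $\max_\pm|\hat Z_\pm|$. Let $M\to\infty$.

c) Write $H=H_n$, $G=\sum_{j\le H}(G_++G_-)(U_j^*)$ and $l_n=\log(HN/(np))$. Since $p\le1/n$, we have $l_n\ge\epsilon_0\log(1/p)$. Also $HN/n\to0$. For fixed $\gamma\in(0,1)$,
\begin{equation}\label{G}
Ee^{\gamma G}\le(1+C_\gamma N/n)^H\le1+C_\gamma HN/n .
\end{equation}
As $G\ge0$, Jensen's inequality gives $\gamma E(G\mid A)\le\log\{1+C_\gamma HN/(np)\}$ whenever $P(A)\ge p$. Hence $\Gamma_+(1_A)+\Gamma_-(1_A)\le(1+o(1))l_n$ uniformly, and both terms are nonnegative.

Choose $w$ so that $A=\{\max_jU_j^*>w\}$ has probability $p$. By \eqref{hazard}, $\Gamma_+(1_A)\ge G_+(w)=l_n+O(1)$. Thus $\Gamma(1_A)/l_n\to(1,0)^\top$. The left tail gives $(0,1)^\top$ in the same way. Part a) completes the proof.
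\end{proof}

\begin{proof}[\textbf{Corollary 2.} Proof.]
Put $\epsilon=z/\sqrt N$. If $P(A)^{1+\epsilon}\le\hat P(A)\le P(A)^{1-\epsilon}$ whenever $P(A)\le1/2$, the band follows as in Corollary \ref{risk} a). Conversely, the band applied to $L=1_A$ gives these inequalities whenever $0<P(A)<1/2$. By the proof of Theorem \ref{limit} b), they force $\max_\pm|\hat Z_\pm|\le z$. The probabilities of both bounding events tend to $1-\tau$.
\end{proof}

\begin{proof}[\textbf{Theorem 4.} Proof.]
Write $\alpha=\alpha_+$ and $x=\log y$.

\emph{Step 1: the tail of $S$.} In Example 1, $P(Y_j^*>y)\sim(1-F(y))E\sigma(\X_j^*)^\alpha$. The functions $m$ and $\sigma$ are bounded and the innovations are independent. So $P(Y_j^*>\epsilon y,\ |Y_i^*|>\epsilon y)=o(y^{-\alpha})$ for $i\ne j$ and every $\epsilon>0$. It follows that $P(S>y)\sim\sum_jP(Y_j^*>y)\sim Cy^{-\alpha}$. Moreover $S>y$ forces $\max_jU_j^*\ge x-C$. Given $S>y$, independence then shows that one of the $U_j^*/x$ tends in probability to $1$, and the others to $0$.

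In Example 2, $1+|Y_j^*|\le C(1+|Y_{j-1}^*|)e^{|U_j^*|}$, so $S>y$ forces $\sum_j|U_j^*|>x-C$. Since $g(w)\le Ce^{-\alpha|w|}$, the part of this event on which $\min_j|U_j^*|\le\sqrt x$ has probability $O(x^{H-3/2}y^{-\alpha})$. Let $\varsigma_j$ be the sign of $U_j^*$, and put $\sigma_+=\sigma(1)$ and $\sigma_-=\sigma(0)$. Uniformly on $\{\min_j|U_j^*|>\sqrt x\}$,
\[
S=(1+o(1))\,\varsigma_HV_1^*\sigma(\X_1^*)\prod_{j<H}\sigma_{\varsigma_j}\exp\Big(\sum_j|U_j^*|\Big),
\]
and the joint density of the $U_j^*$ is $(1+o(1))\prod_j\exp(c_{\varsigma_j}-\alpha_{\varsigma_j}|U_j^*|)$. If $\alpha_->\alpha$, sign patterns containing a minus are negligible. Integrating over each pattern gives $P(S>y)\sim Cx^{H-1}y^{-\alpha}$, and also the limit law given $S>y$. In this limit $(|U_j^*|/x)_j$ is a uniform vector $(D_j)_j$ on the unit simplex, independent of the signs. The last sign is positive, and each earlier sign is positive with probability $\varpi$.

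\emph{Step 2: the density of $S$.} Multiply a path by $t$ and let $t\to1$. In both examples, uniformly over paths, $\X_j^*$ changes by $o(1)$ and $V_j^*$ by a factor $1+o(1)$. By \eqref{affine} and the uniform continuity of $m$ and $\sigma$, the joint density changes by a factor $1+o(1)$. So the density of $S$ satisfies $f_S(ty)/f_S(y)\to1$ uniformly in $y$. Hence $P(y<S\le ty)=(1+o(1))(t-1)yf_S(y)$ as $t\downarrow1$, uniformly in $y>0$. Divide by $P(S>y)$, let $y\to\infty$, and then let $t\downarrow1$. Step 1 gives
\begin{equation}\label{mises}
yf_S(y)/P(S>y)\to\alpha .
\end{equation}

\emph{Step 3: the exposures.} We have $\alpha_\pm v_\pm/\ell\to1-\varrho$. Let $y\to\infty$ with $\alpha\log y/\ell\to1$. By \eqref{G}, $E(e^{G/2}\mid S>y)\le C/P(S>y)$. So $G/\log y$ is uniformly integrable under the conditional laws. Since $E(D_j-1+\varrho)_+=\varrho^H/H$, Step 1 gives
\[
\frac{\Gamma(1_{\{S>y\}})}\ell\to\gamma_0=\begin{cases}(\varrho,0)^\top&\text{in Example 1},\\ \varrho^H(\chi,1-\chi)^\top&\text{in Example 2}.\end{cases}
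\]
If $\alpha>1$, then $\Gamma((S-y)_+)$ is the average of $\Gamma(1_{\{S>y'\}})=O(\log y')$ over $y'>y$, with weights proportional to $P(S>y')$. Under these weights $\log(y'/y)$ has bounded mean, so $\Gamma((S-y)_+)/\ell\to\gamma_0$ too. With $1<q<\alpha$, Step 1 also gives $\ell((S-y)_+)=O(\ell)$.

\emph{Step 4: inversion.} Put $y_p=\VaR_p(S)$, $\hat y=\hVaR_p(S)$, $\epsilon_n=\ell/\sqrt N$ and $\mathcal Z=\gamma_0^\top\hat Z$. Then $\alpha\log y_p/\ell\to1$ and $\mathcal Z\convd\mathcal N(0,\Sigma)$. By Theorem \ref{limit} a), uniformly for $y\in[y_p/2,2y_p]$,
\[
\log\hat P(S>y)=\log P(S>y)+\epsilon_n(\mathcal Z+o_p(1)).
\]
Hence $\hat y/y_p\to1$ in probability. Since $\hat P(S>\hat y)=p=P(S>y_p)$, equation \eqref{mises} gives $\alpha\log(\hat y/y_p)=\epsilon_n(\mathcal Z+o_p(1))$. This is the result for CVaR.

Let $\Upsilon(y)=y+E(S-y)_+/p$. Between $y_p$ and $\hat y$, its derivative $1-P(S>y)/p$ is $O_p(\epsilon_n)$. So $\Upsilon(\hat y)=\ES_p(S)+O_p(\epsilon_n^2y_p)$. By \eqref{ru} and Theorem \ref{limit} a),
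\[
\hES_p(S)=\Upsilon(\hat y)+\frac{E(S-\hat y)_+}p\,\epsilon_n(\mathcal Z+o_p(1)).
\]
Karamata's theorem gives $E(S-\hat y)_+/(p\,\ES_p(S))\to1/\alpha$ in probability, which completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Atar, R., Chowdhary, K., Dupuis, P., 2015. Robust bounds on risk-sensitive functionals via R\'enyi divergence. SIAM/ASA Journal on Uncertainty Quantification 3, 18--33.
\item Brummelhuis, R., Gu\'egan, D., 2005. Multi-period conditional distribution functions for heteroscedastic models with applications to VaR. HAL preprint halshs-00179336.
\item Carl, D. L., Padoan, S. A., Rizzelli, S., 2025. Accurate Bayesian inference for tail risk extrapolation in time series. arXiv:2510.14637.
\item Chan, N. H., Deng, S.-J., Peng, L., Xia, Z., 2007. Interval estimation of value-at-risk based on GARCH models with heavy-tailed innovations. Journal of Econometrics 137, 556--576.
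\item Chaouch, M., Bouchentouf, A. A., 2026. Conditional extreme market risk forecasting from intraday return curves. arXiv:2611.38974.
\item Chaudhuri, P., 1991. Global nonparametric estimation of conditional quantile functions and their derivatives. Journal of Multivariate Analysis 39, 246--269.
\item Cotter, J., 2011. Scaling conditional tail probability and quantile estimators. arXiv:1103.5965.
\item de Valk, C., 2016. Approximation and estimation of very small probabilities of multivariate extreme events. Extremes 19, 687--717.
\item Drees, H., de Haan, L., 2015. Estimating failure probabilities. Bernoulli 21, 957--1001.
\item Dupuis, P., Katsoulakis, M. A., Pantazis, Y., Rey-Bellet, L., 2020. Sensitivity analysis for rare events based on R\'enyi divergence. Annals of Applied Probability 30, 1507--1533.
\item Freedman, D. A., 1975. On tail probabilities for martingales. Annals of Probability 3, 100--118.
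\item Girard, S., Stupfler, G., Usseglio-Carleve, A., 2021. Extreme conditional expectile estimation in heavy-tailed heteroscedastic regression models. Annals of Statistics 49, 3358--3382.
\item Gupta, M., Deo, A., 2026. An extreme value perspective on learning stress laws. arXiv:2607.10700.
\item Hall, P., Welsh, A. H., 1984. Best attainable rates of convergence for estimates of parameters of regular variation. Annals of Statistics 12, 1079--1084.
\item Hill, B. M., 1975. A simple general approach to inference about the tail of a distribution. Annals of Statistics 3, 1163--1174.
\item Hjort, N. L., Glad, I. K., 1995. Nonparametric density estimation with a parametric start. Annals of Statistics 23, 882--904.
\item Hoga, Y., 2019. Confidence intervals for conditional tail risk measures in ARMA--GARCH models. Journal of Business and Economic Statistics 37, 613--624.
\item Huang, Z., Lam, H., Liu, Z., 2024. Propagation of input tail uncertainty in rare-event estimation: a light versus heavy tail dichotomy. arXiv:2401.00172.
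\item MacDonald, A., Scarrott, C. J., Lee, D., Darlow, B., Reale, M., Russell, G., 2011. A flexible extreme value mixture model. Computational Statistics and Data Analysis 55, 2137--2157.
\item Martins-Filho, C., Yao, F., Torero, M., 2018. Nonparametric estimation of conditional value-at-risk and expected shortfall based on extreme value theory. Econometric Theory 34, 23--67. arXiv:1612.08099.
\item McNeil, A. J., Frey, R., 2000. Estimation of tail-related risk measures for heteroscedastic financial time series: an extreme value approach. Journal of Empirical Finance 7, 271--300.
\item Rockafellar, R. T., Uryasev, S., 2002. Conditional value-at-risk for general loss distributions. Journal of Banking and Finance 26, 1443--1471.
\item Tsybakov, A. B., 2009. Introduction to Nonparametric Estimation. Springer, New York.
\end{list}
\end{document}
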